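\documentclass[11pt,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{T.main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\newcommand{\mc}{\mathcal}

\title[Binomial edge ideals of bipartite graphs: a short proof]{A short proof of the classification of Cohen-Macaulay binomial edge ideals of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolognini, Macchia and Strazzanti described the bipartite graphs with Cohen-Macaulay binomial edge ideal, and showed that they can be recognized both from the dual graph of the ideal and from their cut sets. We give a short and elementary proof of their whole theorem. It goes through a further equivalent condition: the ideal is unmixed and no two vertices of degree at least two have the same neighbours.
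\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Let $K$ be any field and let $G$ be a finite simple graph on $[n]=\{1,\dots,n\}$. The \textit{binomial edge ideal} of $G$, defined in \cite{HHHKR10} and \cite{O11}, is
\[
J_G=(x_iy_j-x_jy_i : \{i,j\} \in E(G)) \subset R=K[x_i,y_i : i \in [n]].
\]
In \cite[Theorem 6.1]{BMS18}, Bolognini, Macchia and Strazzanti gave three characterizations of the bipartite graphs $G$ for which $R/J_G$ is Cohen-Macaulay. The purpose of this paper is to give a simpler proof of their theorem, whose statement involves the following notions.

\textbf{Basic blocks:} For $m \geq 1$, the graph $F_m$ has vertices $1,\dots,2m$ and edges $\{2i,2j-1\}$, where $1 \leq i \leq j \leq m$.

\textbf{Operations $\ast$ and $\circ$:} Take two disjoint graphs $G_1,G_2$ and a \textit{leaf} (a vertex of degree one) in each. Merging the two leaves into one vertex produces $G_1 \ast G_2$. If the neighbours of both leaves have degree at least three, deleting the leaves and merging their neighbours produces $G_1 \circ G_2$.

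\textbf{Dual graph:} The vertices of $\mc D(J_G)$ are the minimal primes of $J_G$. Two of them are adjacent when both have height $\hgt(J_G)$ and their sum has height $\hgt(J_G)+1$.

\textbf{Cut sets:} Write $c_G(S)$, or $c(S)$, for the number of connected components of the graph $G \setminus S$ left after deleting a set $S$ of vertices. Then $S$ is a \textit{cut set} if $c(S \setminus \{s\})<c(S)$ for all $s \in S$. In particular, $\emptyset$ is a cut set.

\textbf{Twins:} We call two distinct vertices \textit{twins} if they have the same neighbours and degree at least two.

\begin{maintheorem}
For a connected bipartite graph $G$ with at least two vertices, these conditions are equivalent:
\begin{itemize}
\item[{\rm a)}] $R/J_G$ is Cohen-Macaulay;
\item[{\rm b)}] $\mc D(J_G)$ is connected;
\item[{\rm c)}] $G=A_1 \ast \cdots \ast A_k$, where each $A_i$ is either some $F_m$ with $m \geq 1$, or some $F_{m_1} \circ \cdots \circ F_{m_r}$ with all $m_j \geq 3$;
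\item[{\rm d)}] $J_G$ is unmixed and each cut set $S \neq \emptyset$ has an element $s$ such that $S \setminus \{s\}$ is a cut set;
\item[{\rm e)}] $J_G$ is unmixed and $G$ has no twins.
\end{itemize}
\end{maintheorem}

The equivalence of a)--d) is the theorem of \cite{BMS18}. The original proof determines all the edges of the dual graph, establishes a delicate lemma on intersections of cut sets, and then follows cut sets and dual graphs through three graph constructions. For c) $\Rightarrow$ a) it introduces auxiliary families of non-bipartite graphs and uses theorems of Rauf and Rinaldo \cite{RR14} on cones and gluings. The same authors later proved a) $\Leftrightarrow$ d) for chordal and traceable graphs \cite{BMS22}, and recently for all graphs \cite[Theorem 2.3]{BMS26}. The general proof relies on generic initial ideals, on the theorem of Conca and Varbaro \cite{CV20} and on Betti splittings. That equivalence does not account for b) and c): in fact, b) does not imply a) for arbitrary graphs \cite[Remark 5.1]{BMS18}.

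Condition e), which we have not found in the literature, is what makes the proof short. It follows from either b) or d) in a few lines, and it is easy to carry through an induction that removes one or two vertices at a time. We need neither a description of the dual graph nor a list of the cut sets of any graph. There is a parallel with monomial edge ideals of bipartite graphs, where a similar condition separates the Cohen-Macaulay ideals from the unmixed ones, see Herzog and Hibi \cite{HH05} and Zaare-Nahandi \cite{Z10}.

The induction step is carried out in Section \ref{S.unmixed}, whose Lemma \ref{L.key} and Proposition \ref{P.peel} are the core of the paper. In Section \ref{S.strips} we draw the graphs in c) along a Hamiltonian path and obtain e) $\Rightarrow$ c). In Section \ref{S.CM} we prove a) and d) for all these graphs at once, by taking their vertices in order of decreasing degree. Section \ref{S.dual} shows that b) and d) exclude twins, and Section \ref{S.main} collects the implications. No result of \cite{BMS18}, \cite{BMS22}, \cite{BMS26} or \cite{RR14} is assumed in the proof; the ideas taken from earlier work are credited where they appear.

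\section{Unmixed bipartite graphs without twins}\label{S.unmixed}

For $S \subseteq [n]$, let $P_S$ be the ideal generated by the variables $x_s,y_s$ with $s \in S$, and by the binomials $x_iy_j-x_jy_i$ with $i,j$ in the same component of $G \setminus S$. Apart from standard properties of projective dimension, we only quote the following three facts, valid for every graph.
\begin{itemize}
\item[(A)] The ideal $J_G$ is radical. Every $P_S$ is a prime of height $n+|S|-c(S)$ containing $J_G$, and the minimal primes of $J_G$ are the $P_S$ for which $S$ is a cut set \cite[Corollary 2.2 and Section 3]{HHHKR10}.
\item[(B)] The quotient by the $2$-minors of a generic $(2 \times m)$-matrix is Cohen-Macaulay, of projective dimension $m-1$ \cite[Corollary 2.8]{BV88}.
\item[(C)] If $R/J_G$ is Cohen-Macaulay, then $\mc D(J_G)$ is connected \cite[Proposition 1.1 and Corollary 2.4]{H62}.
\end{itemize}

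In the rest of this section, $G$ is a connected bipartite graph with $n \geq 2$ vertices and bipartition $V_1 \sqcup V_2$. We write $N(v)$ for the set of neighbours of $v$ and $U_i$ for the set of vertices of $V_i$ that are not leaves.

Call a set $S$ of vertices \textit{tight} if $c(S)=|S|+1$. Since $\hgt(P_\emptyset)=n-1$, fact (A) shows that $J_G$ is unmixed if and only if all cut sets are tight, and that in this case
\begin{equation}\label{E.bound}
c(S) \leq |S|+1 \quad \text{for every } S \subseteq V(G).
\end{equation}
For $s \in S$, let $\nu(s,S)$ be the number of components of $G \setminus S$ that meet $N(s)$. Then
\begin{equation}\label{E.nu}
c(S)-c(S \setminus \{s\})=\nu(s,S)-1.
\end{equation}
Thus $S$ is a cut set if and only if $\nu(s,S) \geq 2$ for all $s \in S$.

\begin{remark}\label{R.basic}
Three consequences of this criterion will be used repeatedly.
\begin{itemize}
\item[(i)] A cut set contains no leaf.
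\item[(ii)] If $S$ is a cut set, $s \in S$ and $N(s) \subseteq N(w)$, then $w \in S$. Otherwise, all of $N(s) \setminus S$ would lie in the component of $w$.
\item[(iii)] Each component of $G \setminus U_1$ contains exactly one vertex of $V_2$. Hence $U_1$ is a cut set and $c(U_1)=|V_2|$. Likewise, $U_2$ is a cut set and $c(U_2)=|V_1|$.
\end{itemize}
\end{remark}

Part a) of the next lemma and its proof come from \cite[Proposition 2.3]{BMS18}. Part b) is the usual uncrossing argument for a supermodular function.

\begin{lemma}\label{L.tight}
Assume that $J_G$ is unmixed.
\begin{itemize}
\item[{\rm a)}] The number of leaves of $G$ is two.
\item[{\rm b)}] If $S,T \subseteq V_1$ are tight, then so is $S \cap T$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Remark \ref{R.basic} (iii), $|V_2|=|U_1|+1$ and $|V_1|=|U_2|+1$. Hence $n=|U_1|+|U_2|+2$.

b) If $s \in X \subseteq Y \subseteq V_1$, then $\nu(s,X) \leq \nu(s,Y)$, because $Y$ contains no neighbour of $s$. Remove the elements of $T \setminus S$, one at a time, from both $T$ and $S \cup T$. Comparing \eqref{E.nu} at each step, we get $c(T)-c(S \cap T) \leq c(S \cup T)-c(S)$. By \eqref{E.bound},
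\[
c(S \cap T) \geq (|S|+1)+(|T|+1)-(|S \cup T|+1)=|S \cap T|+1 \geq c(S \cap T). \qedhere
\]
\end{proof}

We write $w \prec v$, and say that $v$ \textit{dominates} $w$, if $w$ is not a leaf and $N(w) \subsetneq N(v)$.

\begin{lemma}\label{L.key}
Assume that $G$ satisfies {\rm e)} and let $\deg(v) \geq 3$. Then every neighbour of $v$, with at most one exception, is adjacent to some $w \prec v$.
\end{lemma}

\begin{proof}
Say $v \in V_1$. For $w \in U_1$, set
\[
S_w=\{u \in U_1 : N(u) \not\subseteq N(w)\}.
\]
Two distinct vertices of $V_2$ lie in the same component of $G \setminus S_w$ only if both belong to $N(w)$. Each $u \in S_w$ has at least two neighbours, one of which is outside $N(w)$. So $S_w$ is a cut set, hence tight. By Lemma \ref{L.tight} b), the set
\[
T=U_1 \cap \bigcap_{w \prec v} S_w=U_1 \setminus \{w : w \prec v\}
\]
is tight too. Since $v$ has no twin, $T \setminus \{v\}=S_v$, and \eqref{E.nu} gives $\nu(v,T)=2$.

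A neighbour of $v$ adjacent to no $w \prec v$ is the only vertex of $V_2$ in its component of $G \setminus T$. Two such neighbours, together with any third neighbour of $v$, would give $\nu(v,T) \geq 3$.
\end{proof}

We can now shorten $G$ at a leaf. Read backwards, case b) below extends the passage from $F_{m-1}$ to $F_m$ used in \cite[Section 3]{BMS18}.

\begin{proposition}\label{P.peel}
Assume that $G$ satisfies {\rm e)} and $n \geq 3$. Let $f$ be a leaf and $v$ its neighbour.
\begin{itemize}
\item[{\rm a)}] If $\deg(v)=2$, then $H=G \setminus \{f\}$ is connected and satisfies {\rm e)}.
\item[{\rm b)}] If $\deg(v) \geq 3$, then $H=G \setminus \{f,v\}$ is connected and satisfies {\rm e)}. Moreover, $H$ has a leaf $u$ whose neighbour $w$ in $H$ satisfies $N(w)=N(v) \setminus \{f\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Neighbourhoods, degrees and $\prec$ refer to $G$.

a) Clearly $H$ is connected. A cut set $S$ of $H$ avoids $v$, which is a leaf of $H$. Hence $S$ is a cut set of $G$ and $c_H(S)=c_G(S)=|S|+1$. Twins of $H$ would be different from $v$, so they would be twins of $G$.

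b) Set $A=N(v) \setminus \{f\}$. By \eqref{E.bound}, $c(\{v\}) \leq 2$, so $H$ is connected. As $|A| \geq 2$, it follows that $A$ contains no leaf of $G$. The leaf $f$ is the exception allowed by Lemma \ref{L.key}. Therefore,
\begin{equation}\label{E.cover}
\text{every $z \in A$ has a neighbour $w_z \neq v$ such that $N(w_z) \subseteq A$.}
\end{equation}

Suppose that $z \in A$ and $\deg(z) \geq 3$. By Lemma \ref{L.key}, applied to $z$, one of $v$ and $w_z$ is adjacent to some $z' \prec z$. In both cases $z' \in A$. Iterating, we find that
\begin{equation}\label{E.descent}
\text{for every $z \in A$ there is $u \in A$ with $\deg(u)=2$ and $N(u) \subseteq N(z)$.}
\end{equation}

Fix $u \in A$ of degree two and set $w=w_u$. Then $u$ is a leaf of $H$, so it lies in no cut set $S$ of $H$. The graph $G \setminus (S \cup \{v\})$ consists of $H \setminus S$ and the isolated vertex $f$, and $v$ is adjacent to both $u$ and $f$. Thus $S \cup \{v\}$ is a cut set of $G$, and $c_H(S)=c_G(S \cup \{v\})-1=|S|+1$. This shows that $J_H$ is unmixed.

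By Lemma \ref{L.tight} a), the only leaves of $H$ are $u$ and the second leaf of $G$, which is not in $A$. So $u$ is the only vertex of degree two in $A$. By \eqref{E.descent}, $w$ is adjacent to every $z \in A$, and hence $N(w)=A$ by \eqref{E.cover}. Finally, a vertex of $H$ is adjacent to $v$ exactly when it is adjacent to $w$, so twins of $H$ would be twins of $G$.
\end{proof}

\section{Basic blocks along a path}\label{S.strips}

The graphs in c) have a Hamiltonian path, as noted in \cite[Corollary 6.9]{BMS22}, and it is convenient to label their vertices along it. Below, $[a,b]$ denotes an interval of integers and congruences are modulo $2$.

\begin{definition}\label{D.strip}
Let $n \geq 2$ and $r \geq 0$. Let $[a_1,b_1],\dots,[a_r,b_r]$ be intervals contained in $[2,n-1]$ such that each $b_t-a_t$ is odd and at least $3$, and
\begin{equation}\label{E.gap}
a_{t+1}=b_t \quad \text{or} \quad a_{t+1} \geq b_t+2 \qquad \text{for } 1 \leq t<r.
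\end{equation}
The \textit{strip} with these intervals is the path $1,2,\dots,n$ together with, for each of the intervals $[a,b]$, all the edges $\{i,j\}$ with $a \leq i<j \leq b$, $i \equiv a$ and $j \equiv b$. See Figure \ref{F.strip}.
\end{definition}

\begin{figure}[ht!]
\centering
\begin{tikzpicture}[line width=.7pt]
\draw (1,0) -- (11,0);
\draw (2,0) to[bend left=50] (5,0);
\draw (5,0) to[bend left=45] (8,0);
\draw (7,0) to[bend left=45] (10,0);
\draw (5,0) to[bend left=60] (10,0);
\foreach \i in {1,...,11} {\fill (\i,0) circle (2pt); \node[below=3pt] at (\i,0) {$\i$};}
\end{tikzpicture}
\caption{The graph $F_3 \circ F_4$ as the strip with intervals $[2,5]$ and $[5,10]$}\label{F.strip}
\end{figure}

A strip is connected and bipartite, and its leaves are $1$ and $n$. The reflection $i \mapsto n+1-i$ turns strips into strips.

\begin{lemma}\label{L.dictionary}
A graph satisfies {\rm c)} if and only if it is isomorphic to a strip.
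\end{lemma}

\begin{proof}
The paths $F_1$ and $F_2$ are strips with no intervals. For $m \geq 3$, $F_m$ is the strip on $[2m]$ with the single interval $[2,2m-1]$. When gluing two strips we may assume, after reflecting, that we use the last vertex of one and the first vertex of the other. Then $\ast$ concatenates them, leaving a gap $a_{t+1}-b_t \geq 2$ between their intervals, while $\circ$ makes the last interval of one share an endpoint with the first interval of the other. So both operations produce strips.

Conversely, in a strip, consider the vertices lying in no interval. The strip is obtained by gluing with $\ast$ the subgraphs induced on the sets $[p,q]$, where $p<q$ are successive such vertices. If $q=p+1$, this subgraph is $F_1$. Otherwise, $[p+1,q-1]$ is a union of intervals of the strip, and consecutive ones share an endpoint by \eqref{E.gap}. The subgraph is then of the form $F_{m_1} \circ \cdots \circ F_{m_\ell}$, with $\ell \geq 1$ and all $m_j \geq 3$.
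\end{proof}

\begin{proposition}\label{P.structure}
A connected bipartite graph $G$ with $n \geq 2$ vertices that satisfies {\rm e)} is isomorphic to a strip.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=2$ being clear. Let $n \geq 3$, choose a leaf $f$ by Lemma \ref{L.tight} a), and apply Proposition \ref{P.peel}. By induction, $H$ is a strip. In case a), we may label it so that its leaf $v$ is $n-1$. Setting $f=n$, we see that $G$ is a strip with the same intervals.

In case b), we may label $H$ so that $u=n-2$ and $w=n-3$. Set $v=n-1$ and $f=n$. Then $G$ arises from $H$ by joining $n-1$ to $n$ and to the neighbours of $n-3$. If $n-3$ lies in an interval of $H$, this interval is of the form $[a,n-3]$, and $G$ is the strip in which it is replaced by $[a,n-1]$.

Otherwise $N(n-3)=\{n-4,n-2\}$, and the edges of $G$ are those obtained by appending $[n-4,n-1]$ to the intervals of $H$. We check that Definition \ref{D.strip} allows this. First, $n-4 \neq 1$, or else $n$ would be the only leaf of $G$. Second, suppose that an interval of $H$ ends at $n-5$. As in \cite[Remark 4.7]{BMS18}, consider
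\[
S=\{n-7,\ n-5,\ n-4,\ n-2\}.
\]
The components of $G \setminus S$ are $[1,n-8]$, $\{n-6\}$, $\{n-3\}$ and $\{n-1,n\}$. Both $n-7$ and $n-5$ have neighbours in the first two components, and both $n-4$ and $n-2$ in the last two. So $S$ is a cut set that is not tight, a contradiction. Hence \eqref{E.gap} holds and $G$ is a strip.
\end{proof}

Besides the Hamiltonian path and its two leaves, the next section uses only two properties of strips. We say that an edge $\{i,j\}$ \textit{jumps over} $v$ if $i<v<j$.

\begin{lemma}\label{L.strip}
Let $v$ be a vertex of a strip.
\begin{itemize}
\item[{\rm a)}] Every edge that jumps over $v$ has an endpoint that dominates $v$.
\item[{\rm b)}] If $s=v \pm 1$ is a vertex with $\deg(s) \geq \deg(v)$, then every neighbour of $v$ other than $v-1$ and $v+1$ dominates $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $[a,b]$ be an interval of the strip and $a<z<b$. By definition:
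\begin{itemize}
\item if $z \equiv a$, then $N(z)=\{z-1,z+1,\dots,b-2,b\}$, and $a,a+2,\dots,z-2$ dominate $z$;
\item if $z \equiv b$, then $N(z)=\{a,a+2,\dots,z-1,z+1\}$, and $z+2,z+4,\dots,b$ dominate $z$.
\end{itemize}
An edge jumping over $v$ comes from an interval with $a<v<b$, so a) follows by taking $z=v$.

For b), we may assume $\deg(v) \geq 3$ and, by reflection, $s=v+1$. Having degree at least three, each of $v$ and $s$ lies in an interval, and by \eqref{E.gap} they lie in a common one, $[a,b]$. Since $a+1$ and $b-1$ have degree two, $a<v<s<b$. The neighbours in question are $v+3,v+5,\dots,b$ if $v \equiv a$, and $a,a+2,\dots,v-3$ if $v \equiv b$. Taking $z=s$, we see that they dominate $s$.
\end{proof}

\section{Cohen-Macaulayness of strips}\label{S.CM}

Let $H$ be any graph with $V(H) \subseteq [n]$. For $v \in V(H)$, let $H_v$ be obtained from $H$ by making the neighbours of $v$ pairwise adjacent. The vertex $v$ is \textit{free} if $H_v=H$, and it is a \textit{cut vertex} if $\{v\}$ is a cut set. Set $\rho(H)=|V(H)|-c_H(\emptyset)$ and call $H$ \textit{good} if $\pd(R/J_H) \leq \rho(H)$.

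The following recursion rests on a decomposition due to Ohtani \cite{O11}. It is also the mechanism behind \cite[Sections 3 and 4]{BMS18} and the strongly unmixed ideals of \cite{BMS22}.

\begin{lemma}\label{L.good}
The graph $H$ is good in each of the following cases:
\begin{itemize}
\item[{\rm a)}] all its vertices are free;
\item[{\rm b)}] it has a cut vertex $v$ such that $H \setminus \{v\}$, $H_v$ and $H_v \setminus \{v\}$ are good.
\end{itemize}
\end{lemma}

\begin{proof}
a) The components of $H$ are complete graphs. They involve disjoint sets of variables, so the projective dimensions given by (B) add up to $\rho(H)$.

b) Let $\mathfrak n=(x_v,y_v)$ and $f_{ij}=x_iy_j-x_jy_i$. The identities $x_vf_{pq}=x_pf_{vq}-x_qf_{vp}$ and $y_vf_{pq}=y_pf_{vq}-y_qf_{vp}$ give $\mathfrak n J_{H_v} \subseteq J_H$. Since $J_H$ is radical, $J_H=J_{H_v} \cap (J_H+\mathfrak n)$. This yields an exact sequence
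\[
0 \longrightarrow R/J_H \longrightarrow R/J_{H_v} \oplus R/(J_{H \setminus \{v\}}+\mathfrak n) \longrightarrow R/(J_{H_v \setminus \{v\}}+\mathfrak n) \longrightarrow 0.
\]
As $v$ is a cut vertex, $\rho(H_v)=\rho(H)$, $\rho(H \setminus \{v\}) \leq \rho(H)-2$ and $\rho(H_v \setminus \{v\})=\rho(H)-1$. Adding $\mathfrak n$ raises the projective dimension by two. So the middle term has projective dimension at most $\rho(H)$ and the last term at most $\rho(H)+1$. Hence $\pd(R/J_H) \leq \rho(H)$.
\end{proof}

\begin{theorem}\label{T.CM}
If $G$ is a strip, then $R/J_G$ is Cohen-Macaulay.
\end{theorem}

\begin{proof}
Since $G$ has a Hamiltonian path, $c(S) \leq |S|+1$ for all $S$, and $\hgt(J_G) \geq n-1=\rho(G)$ by (A). By the Auslander-Buchsbaum formula, it suffices to show that $G$ is good.

List the vertices as $v_1,\dots,v_n$, in order of non-increasing degree in $G$. We define pairs $(H,S)$ in stages, starting from $(G,\emptyset)$ at stage $0$. Let $(H,S)$ be a pair of stage $k-1$ and $v=v_k$. If $v$ is free in $H$, the pair passes unchanged to stage $k$. Otherwise, it gives rise to three pairs of stage $k$:
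\[
(H \setminus \{v\},\,S \cup \{v\}), \qquad (H_v,\,S), \qquad (H_v \setminus \{v\},\,S).
\]
For a pair $(H,S)$ of stage $k$, set $Z=\{v_1,\dots,v_k\} \setminus S$, and call \textit{$Z$-walk} a walk in $G$ whose inner vertices all lie in $Z$. Then $V(H) \cap S=\emptyset$ and
\begin{equation}\label{E.walk}
\text{two distinct vertices of $H$ are adjacent in $H$ if and only if a $Z$-walk joins them.}
\end{equation}
This follows by induction on $k$, because adding $v$ to $Z$ amounts to making its neighbours in $H$ pairwise adjacent.

At stage $n$ we have $V(H) \subseteq Z$, so all vertices of $H$ are free by \eqref{E.walk}. By Lemma \ref{L.good} and descending induction on the stage, it remains to prove the following.

\textbf{Claim:} If $(H,S)$ is a pair of stage $k-1$ and $v=v_k$ is not free in $H$, then $v$ is a cut vertex of $H$.

Let $p \neq q$ be neighbours of $v$ in $H$ that are not adjacent in $H$. Take $Z$-walks from $p$ to $v$ and from $q$ to $v$, and let $p',q' \in N_G(v) \setminus S$ be their penultimate vertices. No $Z$-walk joins $p$ and $q$. Hence $p' \neq q'$, so that $1<v<n$, and no vertex of $Z$ is adjacent in $G$ to both $p'$ and $q'$. A vertex dominating $v$ in $G$ is adjacent to both, and it precedes $v$ in the list. Therefore,
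\begin{equation}\label{E.dom}
\text{every vertex that dominates $v$ in $G$ belongs to $S$.}
\end{equation}
By Lemma \ref{L.strip} a), no edge of $G \setminus S$ jumps over $v$. So no walk in $G \setminus (S \cup \{v\})$ joins a vertex smaller than $v$ to a vertex larger than $v$. By \eqref{E.walk}, the same is true in $H \setminus \{v\}$. Thus we only need to find neighbours of $v$ in $H$ on both sides of $v$.

If $v-1$ and $v+1$ are vertices of $H$, we are done. Otherwise one of them, say $s$, was removed at an earlier stage. Then $\deg_G(s) \geq \deg_G(v)$, and $s$ was not free when its turn came. By \eqref{E.dom} at that stage, every vertex dominating $s$ belongs to $S$. Now Lemma \ref{L.strip} b) forces $\{p',q'\}=\{v-1,v+1\}$. The walks from $p$ to $p'$ and from $q$ to $q'$ avoid $S \cup \{v\}$, so $p$ and $q$ lie on opposite sides of $v$.
\end{proof}

\begin{corollary}\label{C.accessible}
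Every strip $G$ satisfies {\rm d)}.
\end{corollary}

\begin{proof}
By Theorem \ref{T.CM}, $J_G$ is unmixed. Let $S \neq \emptyset$ be a cut set. Being tight, $S$ breaks the path $1,\dots,n$ into $|S|+1$ pieces, so it contains neither $1$, nor $n$, nor two consecutive integers. Choose $s \in S$ of least degree and set $T=S \setminus \{s\}$.

Let $t \in T$. A vertex dominating $t$ lies in $S$ by Remark \ref{R.basic} (ii), and it has larger degree than $s$, so it lies in $T$. By Lemma \ref{L.strip} a), no edge of $G \setminus T$ jumps over $t$. Hence $t-1$ and $t+1$ lie in different components of $G \setminus T$, and $T$ is a cut set.
\end{proof}

\section{Twins and the dual graph}\label{S.dual}

Twins can only enter a cut set together, whereas conditions b) and d) let us reach every cut set by adding at most one vertex at a time.

\begin{proposition}\label{P.twins}
Let $G$ be a connected bipartite graph with at least two vertices. Each of {\rm b)} and {\rm d)} implies {\rm e)}.
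\end{proposition}

\begin{proof}
In both cases $J_G$ is unmixed. For b), this is because a minimal prime of height larger than $\hgt(J_G)$ would be isolated in $\mc D(J_G)$. Suppose that $u$ and $w$ are twins. By Remark \ref{R.basic}, every cut set contains both or neither of them, and one of the cut sets $U_1,U_2$ contains both.

Assume d). Starting from that cut set and removing one vertex at a time, we reach $\emptyset$ through cut sets. One of these contains exactly one of $u$ and $w$, a contradiction.

Assume b). A path in $\mc D(J_G)$ from $P_\emptyset$ to the prime of that cut set has an edge $\{P_S,P_T\}$ with $u,w \in T \setminus S$. Then
\[
P_S \subsetneq P_S+(x_u,y_u) \subsetneq P_S+(x_u,y_u,x_w,y_w) \subseteq P_S+P_T.
\]
The first three ideals are prime, by (A) applied to the graph obtained from $G$ by making each component of $G \setminus S$ complete. So $\hgt(P_S+P_T) \geq \hgt(P_S)+2$, and $\{P_S,P_T\}$ cannot be an edge.
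\end{proof}

\section{The main theorem}\label{S.main}

\begin{theorem}\label{T.main}
For a connected bipartite graph $G$ with at least two vertices, these conditions are equivalent:
\begin{itemize}
\item[{\rm a)}] $R/J_G$ is Cohen-Macaulay;
\item[{\rm b)}] $\mc D(J_G)$ is connected;
\item[{\rm c)}] $G=A_1 \ast \cdots \ast A_k$, where each $A_i$ is either some $F_m$ with $m \geq 1$, or some $F_{m_1} \circ \cdots \circ F_{m_r}$ with all $m_j \geq 3$;
\item[{\rm d)}] $J_G$ is unmixed and each cut set $S \neq \emptyset$ has an element $s$ such that $S \setminus \{s\}$ is a cut set;
\item[{\rm e)}] $J_G$ is unmixed and $G$ has no twins.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{L.dictionary}, condition c) says that $G$ is isomorphic to a strip. Now a) $\Rightarrow$ b) is Hartshorne's theorem (C), b) $\Rightarrow$ e) is Proposition \ref{P.twins}, e) $\Rightarrow$ c) is Proposition \ref{P.structure}, and c) $\Rightarrow$ a) is Theorem \ref{T.CM}. Finally, c) $\Rightarrow$ d) is Corollary \ref{C.accessible}, and d) $\Rightarrow$ e) is again Proposition \ref{P.twins}.
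\end{proof}

\begin{remark}
Like b), condition e) does not imply a) for arbitrary graphs. The graph on $[9]$ with edges $12$, $23$, $25$, $34$, $36$, $45$, $57$, $67$, $68$, $79$ has no twins, and its binomial edge ideal is unmixed but not Cohen-Macaulay. This example is due to Rinaldo, see \cite[Section 3]{BMS22}.
\end{remark}

\end{document}
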